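\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\title{\bf Stability conditions and singular $K3$ fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\aA}{\mathcal{A}}
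\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\So}{\Stab^{\circ}(X/S)}
\newcommand{\pf}{\noindent\textit{Proof}. }
\newcommand{\epf}{$\quad\square$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
We study stability conditions for three dimensional $K3$ and Abelian fibrations with singular closed fiber. If the fiber is irreducible, with any singularities and any multiplicity, the distinguished component is a regular covering of the complement of a locally finite hyperplane arrangement in a period domain. This was proved by Toda for smooth fibrations. The hypothesis is optimal: for a $K3$ fibration with reducible fiber, the component is never a covering of its image. For every fiber, the component is divided into the geometric chambers of minimal models. A key step is to prove Mukai's inequality $v^2\ge -2$ on an arbitrary irreducible fiber.
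\end{abstract}

\section{Introduction}

The subject of this paper is the space of Bridgeland stability conditions~\cite{Br1} attached to a degeneration of $K3$ or Abelian surfaces. Put $R=\CC[[t]]$ and $S=\Spec R$. By a \textit{$K3$ (Abelian) fibration} we mean a projective morphism $f\colon X\to S$ with $f_*\oO_X=\oO_S$, where $X$ is regular of dimension three and $\omega_X$ is trivial. The geometric generic fiber $Y=X_{\bar\eta}$ is then a $K3$ (Abelian) surface. The closed fiber $X_0$ may be non-normal, non-reduced or reducible.

Let $D(X/S)\subset D(X)$ consist of the objects supported on $X_0$. The numerical Grothendieck groups $\nN(X)$ and $\nN(X/S)$ of these two categories are dual over $\QQ$ under the Euler form, so taking central charges gives a map
$$\zZ\colon \Stab(X/S)\longrightarrow \nN(X)_{\CC}.$$
The \textit{geometric chamber} $U_X$ is the set of stability conditions in which all skyscraper sheaves are stable of the same phase. We will see that it is non-empty and connected, and we write $\So$ for the component containing it. Let $\pP^+(Y)\subset\nN(Y)_{\CC}$ be Bridgeland's domain of vectors whose real and imaginary parts span a positive definite, positively oriented plane~\cite{Br2}. Let $\pP^+(X/S)\subset \nN(X)_{\CC}$ be its preimage under restriction to $Y$.

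Toda~\cite[Theorem 1.2]{To} proved that if $f$ is a \textit{smooth} $K3$ fibration, then $\So$ is a regular covering of the complement of a hyperplane arrangement in $\pP^+(X/S)$. His proof is a reduction to Bridgeland's theorem for the $K3$ surface $X_0$, and for singular $X_0$ even the existence of stability conditions was left open. Stability conditions have since been constructed for $K3$ fibrations with integral fibers~\cite{GST}, for normal surfaces~\cite{Lan,Cho,Vil}, and finally for all projective families~\cite{Li,LLL,Che}. Whole components have been described for Enriques surfaces~\cite{MMS}, for Kodaira curves~\cite{Kar}, and for a non-compact open part of a type III degenerate $K3$ surface~\cite{Ara}. We know of no such description for a $K3$ fibration whose reduced fiber is singular. Here we determine exactly when Toda's description holds.

\vspace{3mm}

Suppose first that $X_0$ is irreducible. Then $\nN(X)_{\QQ}$ embeds in the rational Mukai lattice of $Y$, and each $E\in D(X/S)$ has a Mukai vector $v(E)\in\nN(X)_{\QQ}$, defined by $\chi(\xi,E)=-(\xi,v(E))$ for $\xi\in\nN(X)$. Fix very general $\RR$-divisors $\beta,\omega$ on $X$ with $\omega$ ample. Call a sheaf $G$ on $X_0$ \textit{$(\beta,\omega)$-stable} if it is Gieseker stable for the polynomial $\chi(G(n\omega-\beta))$, and put
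$$\Delta=\{v(G)\mid G\mbox{ is $(\beta,\omega)$-stable},\ v(G)^2<0\},\qquad
\pP_0^+(X/S)=\pP^+(X/S)\setminus\bigcup_{\delta\in\Delta}\delta^{\perp}.$$

\begin{thm}\label{irr}
Let $f\colon X\to S$ be a $K3$ (Abelian) fibration such that $X_0$ is irreducible, but not necessarily normal or reduced.

(i) If $E$ is stable for some point of $\So$, then $v(E)^2\ge -2$.

(ii) The hyperplanes $\delta^{\perp}$, $\delta\in\Delta$, are locally finite in $\pP^+(X/S)$, and $\zZ$ gives a regular covering map
$$\zZ\colon\So\longrightarrow\pP_0^+(X/S).$$
Every deck transformation is induced by an autoequivalence of $D(X)$.
\end{thm}

For example $X_0$ can be any normal quartic surface $\{F_0=0\}$, such as the cone over a smooth plane quartic, which is not log canonical. One takes $X=\{F_0+tF_1=0\}$ with $F_1$ general. The next theorem shows that irreducibility is also necessary.

\begin{thm}\label{red}
Let $f\colon X\to S$ be a $K3$ (Abelian) fibration such that $X_0$ is reducible.

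(i) There is no set of classes $\delta\in\nN(X/S)$ such that $\zZ$ makes $\So$ a covering of $\pP^+(X/S)\setminus\bigcup\delta^{\perp}$.

(ii) If $Y$ is a $K3$ surface, then $\zZ|_{\So}$ is not even a covering of its image.
\end{thm}

Thus for a $K3$ fibration, $\So$ covers its image if and only if $X_0$ is irreducible. What holds for every fiber is a chamber structure of the kind which Toda found for flat elliptic fibrations, and Bayer and Macr\`{\i}~\cite{BM1} for the local projective plane.

\begin{thm}\label{cham}
Let $f\colon X\to S$ be any $K3$ (Abelian) fibration. Consider the dense open subset of $\So$ on which every semistable object of class $[\oO_x]$ is stable. Each of its connected components has the form $\Phi(U_W)$, where $W\to S$ is a $K3$ (Abelian) fibration birational to $X$ over $S$, and $\Phi\colon D(W)\to D(X)$ is a Fourier-Mukai equivalence over $S$.
\end{thm}

Mukai's proof~\cite{Muk} of $v^2\ge-2$ uses Serre duality for $\Ext^*_{X_0}(E,E)$. It breaks down when $E$ is not perfect on $X_0$; see~\cite[Section 4]{Th}. We compare $E$ instead with limits of semistable objects on $Y$ having isotropic Mukai vector. Since $X$ is regular, such limits behave numerically like perfect complexes (Lemma~\ref{key}). If $v(E)^2<-2$, then $E$ would occur in them too many times. The limits are supplied by the theory of stability conditions in families~\cite{BLM,LLL,Che}. The proof of Theorem~\ref{cham} adapts the method of~\cite{BKR,BrM}.

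We do not decide whether $\So$ is simply connected in Theorem~\ref{irr}; for a product family this is part of Bridgeland's conjecture~\cite{Br2}. We also do not decide the Abelian analogue of Theorem~\ref{red} (ii).

\subsection*{Notations and Conventions}
We write $D(-)$ for the bounded derived category of coherent sheaves, $\Coh(X/S)$ for the category of sheaves in $D(X/S)$, and $i\colon X_0\to X$ for the inclusion. Functors between derived categories are derived. We fix a very ample divisor $H$ on $X$. The algebraic closure of $\CC((t))$ is isomorphic to $\CC$, so results on complex surfaces apply to $Y$. Bridgeland's component is denoted by $\Stab^{\dag}(Y)$. Serre duality reads $\Hom(G,E)\cong\Hom(E,G[3])^*$ for $G\in D(X)$ and $E\in D(X/S)$.

\section{Background on stability conditions}

In this section we fix coordinates on the numerical Grothendieck group, and recall the deformation theory of stability conditions.

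\subsection*{Numerical classes}
Let $D_j$ be the irreducible components of $X_0$, with reduced structure. For $E\in D(X/S)$ write $\ch_1(E)=\sum r_j(E)D_j$, $r(E)=\sum r_j(E)$ and $\chi(E)=\chi(\oO_X,E)$. The class $\ch_2(E)\in N_1(X/S)$ is determined by the Riemann-Roch formula for line bundles $L$,
\begin{equation}\label{RR}
\chi(E\otimes L)=\chi(E)+L\cdot\ch_2(E)+\tfrac12L^2\cdot\ch_1(E).
\end{equation}
For a sheaf of dimension at most one, $\ch_2$ is its one-cycle. For an effective divisor $D$ supported on $X_0$, we have $\ch_2(\oO_D)=-D^2/2$.

Put $\Lambda=\nN(X/S)$ and $p=[\oO_x]\in\Lambda$. Then $(\ch_1,\ch_2,\chi)$ are coordinates on $\Lambda_{\RR}$; see~\cite[Section 2]{To}. We fix a norm $\|\cdot\|$ on $\Lambda_{\RR}$, and write $|v|$ for a Euclidean norm of $(\ch_1(v),\ch_2(v))$. Let $\lL$ be the space of real linear forms on $\Lambda$ vanishing on $p$. Each of them is written as $\theta=\omega\cdot\ch_2+\sum\gamma_jr_j$ with $\omega\in N^1(X/S)$. Let $\Theta\subset\lL$ be the open convex set where $\omega$ is ample. The central charges with $Z(p)=-1$ are
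$$Z_{\psi,\theta}=-\chi+\psi+i\theta,\qquad\psi,\theta\in\lL.$$

\subsection*{Deformations and walls}
A stability condition $\sigma=(Z,\pP)$ on $D(X/S)$ is always assumed numerical and to have the support property: $\|E\|\le C|Z(E)|$ for semistable $E$. The constant can be chosen locally uniformly in $\sigma$. The resulting manifold $\Stab(X/S)$ is a union of connected components of the space considered in~\cite{To}, and $\zZ$ is a local homeomorphism.

\begin{prop}\emph{\textbf{\cite[Appendix A]{BMS}}}\label{def}
Let $Q$ be a quadratic form on $\Lambda_{\RR}$ which is non-negative on the $\sigma$-stable objects. Let $Z_s$ be a path starting at $\zZ(\sigma)$, such that $Q$ is negative definite on each $\ker Z_s$. Then the path lifts to $\Stab(X/S)$, and $Q\ge0$ on all semistable objects along the lift. If $Q$ has signature $(2,\rk\Lambda-2)$, a $\sigma$-stable object with $Q=0$ remains stable.
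\end{prop}

We also use the elementary fact that, if $Q$ is negative definite on $\ker Z$, the vectors with $Q\ge0$ which $Z$ maps into a given ray form a convex cone.

\begin{prop}\emph{\textbf{\cite[Section 9]{Br2}, \cite[Sections 3 and 5]{BM1}}}\label{wall}
Fix $v\in\Lambda$ and $\sigma=(Z,\pP)$. The following hold for all $\sigma'=(Z',\pP')$ close enough to $\sigma$. A $\sigma'$-semistable object of class $v$ is $\sigma$-semistable. An object of $\pP(\phi)$ of class $v$ is $\sigma'$-stable if all its proper non-zero subobjects in $\pP(\phi)$ have smaller phase for $Z'$.

If $v$ is primitive, strictly semistable objects of class $v$ exist only on a locally finite union of real codimension one walls.
\end{prop}

\begin{lem}\label{const}
Along a path of stability conditions on which $\Imm Z$ is constant, the stable objects of phase one do not change.
\end{lem}
\pf The set of times at which $E$ is stable of phase one is open. At a limit time $E$ is semistable of phase one. Its stable factors have real central charge along the whole path, so they are stable of phase one at nearby times. Hence there is only one factor. \epf

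\section{The geometric chamber}

Here we show that $U_X$ is non-empty and connected for any fiber. For smooth surfaces see~\cite{Br2,FLZ,Del}, and compare~\cite[Theorem E]{Che}. The set $U_X$ is open by Proposition~\ref{wall}. It is the orbit under the action of $\CC$ of
$$V_X=\{(Z,\pP)\in U_X\mid Z(p)=-1,\ \oO_x\in\pP(1)\}.$$

\subsection*{The hearts}
In what follows \textit{pure} means pure of dimension two. For $\theta\in\lL$, let $\fF_{\theta}\subset\Coh(X/S)$ consist of $0$ and the pure sheaves all of whose subsheaves have $\theta\le0$. Let $\tT_{\theta}$ consist of the sheaves all of whose non-zero pure quotients have $\theta>0$. If $\theta\in\Theta$, the slope $\theta/r$ defines slope semistability, and its Harder-Narasimhan filtrations show that $(\tT_\theta,\fF_\theta)$ is a torsion pair. Let $\aA_{\theta}=\langle\fF_{\theta}[1],\tT_{\theta}\rangle$ be the tilt. The next argument follows~\cite[Lemma 10.1]{Br2} and~\cite{BM1}.

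\begin{lem}\label{heart}
Let $\sigma=(Z_{\psi,\theta},\pP)\in V_X$. A stable object of phase one is a skyscraper sheaf, or has the form $G[1]$ with $G$ Cohen-Macaulay of dimension two. Moreover $\theta\in\Theta$ and $\pP((0,1])=\aA_\theta$. In particular $\zZ$ is injective on $V_X$.
\end{lem}
\pf If $E\in\pP((0,1))$, duality shows that $\Ext^j(E,\oO_x)=0$ unless $0\le j\le2$. So $E$ is locally a complex of free modules in degrees $-2,-1,0$. As its cohomology is torsion, $\hH^{-2}(E)=0$. Then $\hH^{-1}(E)$ embeds in a module of projective dimension at most one, so it is pure or zero. If $E$ is stable of phase one and is not a skyscraper sheaf, only $j=1,2$ occur. This gives the first assertion.

It follows that $\pP((0,1])$ is the tilt of $\Coh(X/S)$ at a torsion pair $(\tT,\fF)$, that $\fF$ consists of pure sheaves, and that the sheaves in $\pP(1)$ have finite length. Since $\tT$ is closed under quotients and $\fF$ under subsheaves, $\tT\subset\tT_\theta$ and $\fF\subset\fF_\theta$. Both are equalities because $\Hom(\tT_\theta,\fF_\theta)=0$. For a curve $\Gamma\subset X_0$ we have $\oO_\Gamma\in\tT\setminus\pP(1)$, so $\omega\cdot\Gamma>0$. The same holds for all stability conditions in $V_X$ near $\sigma$, so $\omega$ is ample by Kleiman's criterion. \epf

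\subsection*{A Bogomolov type inequality}
In this subsection $\theta$ ranges over a compact subset of $\Theta$. The letter $C$ denotes positive constants depending only on that subset.

\begin{lem}\label{sec}
Let $G\in\Coh(X/S)$ be pure and $\mu\ge0$. If $\theta(G')\le\mu r(G')$ for all $G'\subset G$, then $h^0(G)\le Cr(G)(1+\mu)^2$.
\end{lem}
\pf The graded pieces of the filtration by the kernels of $t^j$ embed in $G$. So we may assume that $tG=0$, and then that $G$ is globally generated. Choose sections one at a time, each increasing the value of $r$ on the subsheaf generated. This yields a filtration of $G$ in which at most $r(G)$ factors belong to the finite list $\oO_D$, $0<D\le X_0$, and the other factors have dimension at most one. Let $\Gamma$ be the total one-cycle of the latter. From $\theta(G)\le\mu r(G)$ we get $H\cdot\Gamma\le C\omega\cdot\Gamma\le Cr(G)(1+\mu)$.

Take $A\in|H|$ containing no associated point of any factor. For $j\ge0$ we have
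$$h^0(G(-jH)|_A)\le Cr(G)+H\cdot\Gamma\le Cr(G)(1+\mu).$$
A non-zero section of $G(-jH)$ gives a subsheaf $\oO_D(jH)\subset G$ with $0<D\le X_0$, and this forces $j\le C(1+\mu)$. Summing over these $j$ proves the lemma. \epf

\begin{prop}\label{bog}
There are $C,\varepsilon>0$ such that the class $v$ of any pure slope semistable sheaf, or of any sheaf of dimension at most one, satisfies
\begin{equation}\label{BG}
Q_\theta(v):=C\bigl(r(v)^2+\theta(v)^2\bigr)-r(v)\chi(v)-\varepsilon|v|^2\ge0.
\end{equation}
\end{prop}
\pf In dimension at most one this follows from the ampleness of $\omega$. Let $G$ be pure and semistable of slope $\mu$, and put $r=r(G)$. Fix dual Euclidean norms on $N^1(X/S)$ and $N_1(X/S)$. Tensoring with a line bundle $L$ changes slopes by at most $C\|L\|$. The duality $G^D=\eE xt^1(G,\oO_X)$ on pure sheaves preserves $\ch_1$ and changes the sign of $\ch_2$. Outside finitely many points it exchanges saturated subsheaves and pure quotients. Hence the subsheaves of $G\otimes L$ and of $(G\otimes L)^D$ have slope at most $|\mu|+C(1+\|L\|)$. Since $h^2(G\otimes L)=h^0((G\otimes L)^D)$, Lemma~\ref{sec} and (\ref{RR}) give
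$$\chi(G)+L\cdot\ch_2(G)\le Cr(1+\mu^2+\|L\|^2).$$
Choose $L$ within bounded distance of the vector dual to $\ch_2(G)/(2Cr)$. We obtain
$$\chi(G)+\|\ch_2(G)\|^2/(4Cr)\le C'r(1+\mu^2).$$
As $0\le r_j(G)\le r$, this implies (\ref{BG}). \epf

\subsection*{The construction of stability conditions}

\begin{lem}\label{large}
Let $\kK\subset\lL\times\Theta$ be compact. There is $s_0$ such that $(Z_{\psi+sr,\theta},\aA_\theta)\in V_X$ for $(\psi,\theta)\in\kK$ and $s\ge s_0$. Its semistable objects satisfy (\ref{BG}), with constants depending only on $\kK$.
\end{lem}
\pf Take the constants of Proposition~\ref{bog} for a compact neighborhood of the image of $\kK$ in $\Theta$, with $C$ so large that $Q_\theta$ is positive on curves. Choose a rational $\theta_0$ in this neighborhood with $C(\theta-\theta_0)(v)^2\le\varepsilon|v|^2/4$ for all $v$, and put $Q=Q_{\theta_0}$. If $\theta'$ lies between $\theta_0$ and $\theta$, and $v\in\ker Z_{\psi+sr,\theta'}$, then
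$$Q(v)\le(C-s)r(v)^2+|r(v)\psi(v)|-\tfrac34\varepsilon|v|^2.$$
So $Q$ is negative definite on these kernels for $s\ge s_0$, where $s_0$ depends only on $\kK$. The vector $p$ is isotropic, orthogonal to the classes of curves, and not in the radical. Thus $Q$ has signature $(2,\rk\Lambda-2)$. By Proposition~\ref{def}, and since $C\theta_0^2\le2C\theta^2+\varepsilon|\cdot|^2/2$, it suffices to treat $\theta=\theta_0$ and to show that $Q\ge0$ on semistable objects. This is done as for smooth surfaces~\cite{Br2,BMS,MS}, and we recall how.

Write $Z_s=Z_{\psi+sr,\theta}$. If $G$ is pure and semistable of slope zero, then $Q(G)\ge0$. So the real number $Z_s(G)$ does not vanish for $s\ge s_0$, and it is positive. Hence $Z_s$ is a stability function on $\aA_\theta$, and each $\oO_x$ is a simple object of phase one. As $\theta$ has discrete image, the noetherian property of $\aA_\theta$ reduces to the termination of increasing chains of pure sheaves $G_1\subset G_2\subset\cdots$ with finite length quotients. Such a chain lies in $G_1^{DD}$. So Harder-Narasimhan filtrations exist by~\cite[Proposition 4.10]{MS}.

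We prove $Q(E)\ge0$ for $Z_s$-semistable $E\in\aA_\theta$ by induction on $\theta(E)$. Note that $Q(np-[G])=Q(G)+nr(G)$, which settles the case $\theta(E)=0$. Let $\theta(E)>0$. The set of $s'\ge s$ for which $E$ is semistable is a closed interval. If it is unbounded, every subobject $A$ satisfies $r(A)\theta(E)\ge r(E)\theta(A)$. Apply this to $\hH^{-1}(E)[1]$ and to the first steps of the slope filtrations. We find one of the following:
\begin{itemize}
\item[(a)] $r(E)\ge0$, and $E$ is a sheaf which is one dimensional, or pure and slope semistable;
\item[(b)] $r(E)<0$, $\hH^{-1}(E)$ is slope semistable, and $\hH^0(E)$ has finite length.
\end{itemize}
In both cases $Q(E)\ge0$. Suppose the interval ends at $s_1$. For $s_1<s'\le s_1+1$, the maximal destabilizing subobject $A$ has $0<\theta(A)<\theta(E)$, so $Q(A)\ge0$. Also $Z_{s'}(A)$ is bounded, since $\sup_{A\subset E}(-\Ree Z_{s'}(A))$ is a finite convex function of $s'$. So only finitely many classes $[A]$ occur, and one has the same phase as $E$ at $s_1$. Then $A$ and $E/A$ are $Z_{s_1}$-semistable, and $Q(E)\ge0$ by induction and convexity. \epf

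\begin{lem}\label{raise}
If $Z\in\zZ(V_X)$, then $Z+sr\in\zZ(V_X)$ for all $s\ge0$.
\end{lem}
\pf Let $Z=Z_{\psi,\theta}$ belong to $\sigma\in V_X$. For small $\varepsilon>0$, the charges $Z\pm i\varepsilon r$ belong to points $\sigma_\pm\in V_X$ whose phases differ from those of $\sigma$ by less than $1/2$. Let $E\in\aA_\theta$ be $\sigma$-stable. If $\Ree Z(E)<0$, its $\sigma_-$-phases are positive. They are at most one, since $\hH^{-1}(E)\in\fF_\theta\subset\fF_{\theta-\varepsilon r}$. So $\theta(E)\ge\varepsilon r(E)$. If $\Ree Z(E)>0$, the inclusion $\tT_\theta\subset\tT_{\theta+\varepsilon r}$ gives $\theta(E)\ge-\varepsilon r(E)$ in the same way. Hence $\varepsilon|r(E)|\le\theta(E)$ whenever $r(E)\Ree Z(E)<0$. It follows that
$$Q_0=\Ree Z\cdot(\Ree Z+sr)+\tfrac12(1+s^2/\varepsilon^2)\theta^2$$
is at least $|Z|^2/2$ on stable objects. For small $c>0$, the form $Q_0-c\|\cdot\|^2$ is then non-negative on them. It is negative definite on $\ker(Z+s'r)$ for $0\le s'\le s$, where $Q_0=-s'(s-s')r^2$. Now apply Proposition~\ref{def} and Lemma~\ref{const}. \epf

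\begin{cor}\label{conn}
$U_X$ is non-empty and connected. In particular tensoring with a line bundle preserves $\So$.
\end{cor}
\pf By Lemma~\ref{heart}, $V_X$ is homeomorphic to its image under $\zZ$. Given two points of the image, add $sr$ to both by Lemma~\ref{raise}. For $s\gg0$ the segment joining the results lies in the image by Lemma~\ref{large}. \epf

For smooth $f$, the standard stability conditions of~\cite[Section 6]{To} lie in $U_X$. So $\So$ is the component studied there.

\section{Comparison with the generic fiber}

A \textit{model} of $G\in D(Y)$ is an object $\gG\in D(X\times_S\Spec R')$ restricting to $G$, where $R'$ is the normalization of $R$ in a finite extension of $\CC((t))$. The closed fiber is again $X_0$, and we call $i_*(\gG|_{X_0})\in D(X/S)$ a \textit{specialization} of $G$. Its class in $\Lambda$ depends only on $G$, because its Euler pairing with $\xi\in D(X)$ is $\chi(\xi|_Y,G)$. So objects on all fibers have classes in $\Lambda$, and $\Lambda$ is the uniformly numerical Grothendieck group of~\cite{BLM}.

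\subsection*{Stability conditions over $S$}
A stability condition \textit{over $S$} with respect to $\Lambda$, in the sense of~\cite[Definitions 20.5 and 21.15]{BLM}, is a pair of stability conditions on $D(X_0)$ and $D(X_\eta)$ with a common central charge. It is required to come from a Harder-Narasimhan structure on $D(X)$, and to satisfy openness, boundedness and the support property. By base change it gives a stability condition $\sigma_Y$ on $D(Y)$. We use the following results.

\begin{thm}\label{fam}
(i) \emph{\cite[Theorem 22.2]{BLM}} Stability conditions over $S$ form a manifold on which $\zZ$ is a local homeomorphism. The lifting statement of Proposition~\ref{def} holds for it, provided that $Q\ge0$ on the semistable objects of both fibers.

(ii) \emph{\cite[Section 21, Theorem 21.24]{BLM}} The semistable objects of given class and phase form an algebraic stack of finite type over $S$, which satisfies the existence part of the valuative criterion. In particular a semistable object on $Y$ has a model whose closed fiber is semistable of the same phase. If all these objects are stable, the stack is a $\mathbb{G}_m$-gerbe over an algebraic space proper over $S$.

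(iii) \emph{\cite[Theorem 1.1]{LLL}, \cite[Corollary 3.5]{Che}} There is a stability condition over $S$ with respect to $\Lambda$ in which all skyscraper sheaves on $X_0$ and on $Y$ are stable of the same phase.
\end{thm}

\begin{prop}\label{lift}
Every $\sigma\in\So$ comes from a stability condition over $S$ with $\sigma_Y\in\Stab^\dag(Y)$. The $\sigma$-stable objects are the direct images of the stable objects on $X_0$. In particular $\zZ(\So)\subset\pP^+(X/S)$.
\end{prop}
\pf A Harder-Narasimhan structure is a slicing of $D(X)$ which is local over $S$. It therefore restricts to a slicing of $D(X/S)$, and $E\in D(X_0)$ is semistable exactly when $i_*E$ is. The proof of~\cite[Lemma 5.3]{To} uses only that $X_0$ is the Cartier divisor $t=0$. It shows that $i_*$ is a bijection on stable objects and preserves the distance between slicings. So we get a continuous map $\rho$, compatible with $\zZ$, from stability conditions over $S$ to $\Stab(X/S)$.

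Each point of $\Stab(X/S)$ has a ball around it on which one quadratic form $Q$ satisfies the hypotheses of Proposition~\ref{def}. Over this ball, $Q\ge0$ also on the semistable objects of the generic fiber, by Theorem~\ref{fam} (ii). So paths lift along $\rho$ by Theorem~\ref{fam} (i). The point given by Theorem~\ref{fam} (iii) maps into $U_X$. Hence its connected component $\Sigma$ maps onto $\So$.

The map $\Sigma\to\Stab(Y)$ is continuous, since an object defined over a finite extension of $\CC((t))$ has the same extremal phases as its direct image on $X_\eta$. It remains to see that one point of $\Sigma$ maps to $\Stab^\dag(Y)$. Rescale the point above so that it lies over $V_X$, and lift the path $Z+sr$ of Lemma~\ref{raise}. The skyscraper sheaves on $Y$ stay stable of phase one, as in Lemma~\ref{const}. For $s\gg0$ the central charge on $Y$ is, up to $\GL^+(2,\RR)$, equal to $\exp(\beta'+i\omega')$ with $\omega'$ a large multiple of an ample class. By~\cite[Section 10]{Br2}, $\sigma_Y$ is then one of Bridgeland's geometric stability conditions. \epf

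\subsection*{Morphisms to specializations}
The next lemma is used in the proofs of both Theorem~\ref{irr} and Theorem~\ref{cham}.

\begin{lem}\label{key}
Let $\gG$ be a model over an extension $R'$ of degree $e$, with specialization $F$ and direct image $\widetilde G\in D(X)$. Let $E\in D(X/S)$ satisfy $\Hom(E,E)=\CC$ and $\Ext^j(E,F)=0$ for $j\ne1,2,3$. Then
$$\chi(\widetilde G,E)\le e\dim\Hom(F,E).$$
If both sides are zero, then $\RHom(E,F)=0$.
\end{lem}
\pf Since $E$ is perfect on $X$, the complex $P=\RHom_X(E,\widetilde G)$ is a bounded complex of $R'$-modules with finite length cohomology, and $P\otimes_{R'}\CC=\RHom_X(E,F)$. So $P$ is represented by free modules in degrees $1,2,3$. Then $H^1(P)$ is both free and torsion, hence zero. The module $H^3(P)$ is generated by $\dim\Ext^3(E,F)=\dim\Hom(F,E)$ elements. It is killed by $t$, because $t$ acts on $E$ as a nilpotent scalar. As $R'/tR'$ has length $e$, we get
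$$\chi(\widetilde G,E)=-\chi(E,\widetilde G)=\dim H^3(P)-\dim H^2(P)\le e\dim\Hom(F,E).$$
If both sides vanish, then $H^3(P)=H^2(P)=0$. \epf

\section{Chamber structures and Fourier-Mukai transforms}

In this section we prove Theorem~\ref{cham}. Take $\sigma\in\So$ in which every semistable object of class $p$ is stable. Such $\sigma$ form a dense open set by Proposition~\ref{wall}. Rescale so that $Z(p)=-1$, and lift $\sigma$ by Proposition~\ref{lift}. There are no strictly semistable objects of class $p$ on $Y$ either, as one sees by specializing their stable factors.

Let $M\to S$ be the proper moduli space of stable objects of class $p$ and phase one. Since $\chi(p)=1$, the determinant of cohomology is a line bundle of weight one on the gerbe. So there is a universal object $\eE$ on $M\times_SX$. Let $W\subset M$ be the closure of the open and closed part of $M_\eta$ where the Mukai vector is $(0,0,1)$.

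\begin{step}
There is an isomorphism $X_\eta\cong W_\eta$. In particular $W$ is integral of dimension three.
\end{step}
\pf Suppose $Y$ is a $K3$ surface. Let $\mathsf B$ be the group of autoequivalences of $D(Y)$ generated by $[2]$, the squares of the twists in spherical bundles, and the twists in line bundles on $(-2)$-curves. It fixes $(0,0,1)$, and acts on $(0,0,1)^\perp/(0,0,1)=H^2(Y,\ZZ)$ through the Weyl group. By~\cite[Theorem 12.1 and the proof of Proposition 13.2]{Br2}, there is $\Phi_Y\in\mathsf B$ such that $\Phi_Y^{-1}\sigma_Y$ lies in the closure of the geometric chamber, with points of phase one. The objects $\Phi_Y(\oO_y)$ are semistable of class $p$, hence stable. So $\Phi_Y^{-1}\sigma_Y$ is geometric, and $y\mapsto\Phi_Y(\oO_y)$ is an isomorphism $\iota\colon Y\to W_{\bar\eta}$.

A Galois conjugate $\iota'$ of $\iota$ is defined by the conjugate $\Phi_Y'\in\mathsf B$. The element $\Phi_Y^{-1}\Phi_Y'$ of $\mathsf B$ is then the automorphism $\iota^{-1}\iota'$, up to tensoring with a line bundle. So this automorphism acts on $H^2(Y,\ZZ)$ by an element of the Weyl group preserving the ample cone. That element is trivial, and $\iota'=\iota$ by the Torelli theorem. Hence $\iota$ descends to $X_\eta$.

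If $Y$ is Abelian, then $\sigma_Y$ is itself geometric~\cite[Section 15]{Br2}, and we take $\Phi_Y$ to be an even shift. \epf

Let $q_W,q_X$ be the projections from $W\times_SX$, and define
$$\Phi(F)=q_{X*}(q_W^*F\otimes\eE),\qquad\Psi(G)=\bigl(q_{W*}(q_X^*G^\vee\otimes\eE)\bigr)^\vee.$$
The object $\eE$ is perfect over $W$, and $X$ is regular. So these are $R$-linear functors between $D(W)$ and $D(X)$, and $\Psi$ takes values in perfect complexes. By the projection formula $\Psi$ is left adjoint to $\Phi$. For a closed point $y\in W$ put $E_y=\Phi(\oO_y)$.

\begin{step}
$W$ is regular, and the counit $\Psi\Phi(\oO_y)\to\oO_y$ is an isomorphism.
\end{step}
\pf Let $y'\ne y$. There is a map $\Spec R'\to W$ through $y'$ which dominates $S$. So $E_{y'}$ is a specialization of an object of rank zero, and in the notation of Lemma~\ref{key} we have $\chi(\widetilde G,E_y)=\chi(\widetilde G,\oO_x)=0$. By stability and duality, $\Ext^j(E_y,E_{y'})=0$ for $j\ne1,2$. The lemma gives $\RHom(E_y,E_{y'})=0$.

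Therefore $P_y=\Psi\Phi(\oO_y)$ is supported at $y$. Since $\Ext^j(P_y,\oO_y)=\Ext^j(E_y,E_y)$, it is locally a complex of free modules in degrees $-3,\dots,0$, and $\Hom(P_y,\oO_y)=\CC$.

We claim that $\Ext^1(\oO_y,\oO_y)\to\Ext^1(E_y,E_y)$ is injective. A non-zero class is the structure sheaf of a subspace $\Spec\CC[\epsilon]\subset W$, on which $t=c\epsilon$ for some $c\in\CC$. Suppose that its image $E'$ is a split extension of $E_y$ by $E_y$. Then $t$ acts on $E'$ by zero, while $\epsilon$ acts by the non-zero map $E'\to E_y\to E'$. So $c=0$, and $E'$ comes from a non-trivial first order deformation of an object $E$ on $X_0$. But $\Ext^1_{X_0}(E,E)\to\Ext_X^1(i_*E,i_*E)$ is injective, by the triangle $E[1]\to i^*i_*E\to E$ and the vanishing of $\Ext^{-1}_{X_0}(E,E)$. This proves the claim.

Apply $\Hom(-,\oO_y)$ to the triangle of the counit. The claim then gives $\hH^0(P_y)=\oO_y$. We now use the intersection theorem in the form of~\cite[Theorem 1.1]{BI}. It concerns a $d$-dimensional local ring containing a field, and a complex of finite free modules in degrees $-d,\dots,0$ with finite length cohomology. If $H^0$ is the residue field, then the ring is regular and the other cohomology vanishes. This applies to $P_y$ with $d=3$. \epf

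\begin{step}
$\Phi$ is an equivalence.
\end{step}
\pf Serre duality on $X$, Step 2 and local duality at $y$ give isomorphisms, natural in $F\in D(W)$,
$$\Hom(\Phi F,E_y)\cong\Hom(E_y,\Phi F[3])^*\cong\Hom(\oO_y,F[3])^*\cong\Hom(F,\oO_y).$$
Their composite with $\Phi\colon\Hom(F,\oO_y)\to\Hom(\Phi F,E_y)$ is a scalar by Yoneda's lemma. It is non-zero, as one sees for $F=\oO_y$. So the cone of $\Psi\Phi F\to F$ has no maps to shifts of skyscraper sheaves, and it vanishes. Thus $\Phi$ is fully faithful.

By Serre duality, $D(X/S)$ is the orthogonal direct sum of $\Phi(D(W/S))$ and the kernel of $\Psi$ in $D(X/S)$. The structure sheaf of a point or of an integral curve lies in one summand. As $X_0$ is connected, all $\oO_x$ lie in the same summand, which must be the first. Hence any $G\in D(X)$ with $\Psi(G)=0$ is zero, and $\Phi$ is essentially surjective. \epf

\begin{step}
$W\to S$ is a $K3$ (Abelian) fibration.
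\end{step}
\pf For $\sigma'$ near $\sigma$, all $\oO_y$ are stable of the same phase in $\Phi^{-1}\sigma'$. Take $\sigma'$ with rational central charge and $Z'(p)=-1$. The imaginary part of $Z'\circ\Phi$ is $\chi(\xi,-)$ for some $\xi\in K(W)_{\QQ}$ of rank zero. Put $\omega=-c_1(\xi)$. The proof of Lemma~\ref{heart} shows, without using projectivity, that $\omega$ is positive on every curve in $W_0$. Varying $\sigma'$ shows that $\omega-\varepsilon D'$ is nef for any divisor $D'$ and small $\varepsilon>0$.

Let $D$ be a component of $W_0$. Choose a prime divisor $D'\ne D$ meeting $D$: another component if there is one, and otherwise the closure of a curve in $W_\eta$. As $W$ is regular, $D\cap D'$ is a curve. Then $\omega^2\cdot D\ge\varepsilon\,\omega\cdot D'\cdot D>0$. By the Nakai-Moishezon criterion for algebraic spaces~\cite[Theorem 3.11]{Kol}, $\omega$ is ample on $W_0$. So $W$ is projective over $S$. Finally $\Phi$ identifies the relative Serre functors over $R$, so $\omega_W$ is trivial. \epf

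We have shown that $\sigma\in\Phi(U_W)$. This set is open, and it is connected by Corollary~\ref{conn}. By Lemma~\ref{heart}, on it the semistable objects of class $p$ are shifts of the $E_y$, so they are stable. At a boundary point some $E_y$ is strictly semistable. This proves Theorem~\ref{cham}.

\section{Stability conditions for irreducible fibers}
\setcounter{step}{0}

In this section $X_0$ is irreducible, and we prove Theorem~\ref{irr}.

\subsection*{Mukai vectors}
If a divisor $L$ on $X$ is numerically trivial on $Y$, then $L\cdot H\cdot X_0=L^2\cdot X_0=0$. By the Hodge index theorem on a resolution of $(X_0)_{\rm red}$, it is numerically trivial on $X_0$. So restriction and the Mukai vector embed
$$N:=\nN(X)_{\RR}=\RR\oplus N^1(X/S)\oplus\RR$$
in $\nN(Y)_{\RR}$, and the Mukai pairing on $N$ has signature $(2,\dim N-2)$. We use $E\mapsto v(E)$ to identify $\Lambda_{\RR}$ with $N$, and write central charges as $Z(E)=(Z,v(E))$. The domain $\pP^+(X/S)$ is connected. Since $p$ is isotropic, rational vectors are dense in the isotropic cone of $N$.

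If $w\in N$ is rational and isotropic of non-zero rank, then a fixed positive multiple of $w$ is the Mukai vector of a semistable object for every point of $\Stab^\dag(Y)$. For $K3$ surfaces this is~\cite[Theorem 6.8]{BM2}. For Abelian surfaces one takes shifts of simple semihomogeneous bundles, which are always stable~\cite[Section 2]{FLZ}.

\subsection*{Mukai's inequality}
For $Z=-a+ib\in\pP^+(X/S)$, the space $b^\perp\subset N$ is hyperbolic. Let $\mathcal C=\{u\in b^\perp\mid u^2\ge0,\ (a,u)\ge0\}$ be its closed positive cone.

\begin{lem}\label{test}
Let $\sigma\in\So$ have central charge $-a+ib$. Let $E$ be stable of phase one, with $v=v(E)$ and $v^2<0$. Let $h\in N$ pair non-negatively with all stable objects of phase one, for all $\sigma'$ near $\sigma$ with $\Ree Z'=-a$. Then every non-zero isotropic $w\in\mathcal C$ satisfies
$$-(w,v)(h,v)\le(h,w).$$
\end{lem}
\pf The vectors $v,w$ are linearly independent. So we can approximate $w$ by rational isotropic vectors $w'$ of non-zero rank, and $b$ by vectors orthogonal to $v$ and $w'$. The hypotheses persist, so we may assume that $w$ is such a vector. After scaling, it is represented by a semistable object for every point of $\Stab^\dag(Y)$.

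Choose $\sigma'$ close to $\sigma$, such that $E$ is stable and $Z'(w)$ has slightly smaller phase than $E$. Take a $\sigma'_Y$-semistable object of that phase with Mukai vector $w$. By Theorem~\ref{fam} (ii) it has a model with $\sigma'$-semistable specialization $F$. Comparing phases, $\Ext^j(E,F)=0$ for $j\ne1,2,3$. Since $w$ is Galois invariant, the object $\widetilde G$ of Lemma~\ref{key} has class $ew$. That lemma gives
$$k:=\dim\Hom(F,E)\ge-(w,v).$$
By Proposition~\ref{wall}, $F$ lies in the category $\pP(1)$ of $\sigma$, in which $E$ is simple. So the evaluation map $F\to E^{\oplus k}$ is surjective in $\pP(1)$. Its kernel has class $w-kv$, whence $(h,w)\ge k(h,v)$. As $(h,v)\ge0$, the lemma follows. \epf

\noindent\textit{Proof of Theorem~\ref{irr} (i)}. Let $E$ be $\sigma$-stable with $v=v(E)$ and $v^2<0$. We apply Lemma~\ref{test} twice.

First use the action of $\widetilde{\GL}{}^+(2,\RR)$ to make $a,b$ orthonormal and $E$ of phase one. Write $v=\kappa a+\mu u$, with $u\perp a,b$ and $u^2=-1$ and $\mu>\kappa>0$. The lemma for $h=a$ and $w=a+u$ gives $(\mu-\kappa)\kappa\le1$. Hence
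$$-v^2=(\mu-\kappa)(\mu+\kappa)\le1+\mu/\kappa.$$
Here $\kappa$ and $\mu$ are the lengths of the projections of $v$ to the positive plane of $Z$ and to its orthogonal complement. Their ratio is bounded by the support property. So each point of $\So$ has a neighborhood on which the squares of the classes of stable objects are bounded below.

Next perturb $b$ inside $v^\perp$ so that $b^\perp\cap\Lambda_{\QQ}=\QQ v$, keeping $E$ stable. We claim that any $h$ in the interior of $\mathcal C$ with $(h,v)>0$ satisfies the hypothesis of the lemma. If not, there are $\sigma_n\to\sigma$ and classes $u_n$ of $\sigma_n$-stable objects of phase one with $(h,u_n)<0$. If a subsequence of $u_n$ is constant, its value is a positive multiple of $v$, which is impossible. So $\|u_n\|\to\infty$. As $u_n^2$ is bounded below, a limit point of $u_n/\|u_n\|$ is a non-zero vector of $\mathcal C$. It pairs positively with $h$, which is again impossible.

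Now write $v=cu$ with $u^2=-1$ and $c>0$, and choose $u_0\in\mathcal C$ with $u_0^2=1$ and $(u_0,u)=0$. Take $w=u_0+u$ and $h=u_0-\tau u$, where $0<\tau<1$. The lemma gives $\tau c^2\le1+\tau$. Letting $\tau\to1$, we obtain $-v^2=c^2\le2$. \epf

\subsection*{The description of $\So$}
We now prove Theorem~\ref{irr} (ii). Let $\Delta'$ be the set of classes of negative square of objects which are stable somewhere in $\So$. Put
$$\Omega'=\pP^+(X/S)\setminus\bigcup_{\delta\in\Delta'}\delta^\perp,\qquad\Omega=\zZ(\So).$$

\begin{step}
The hyperplanes $\delta^\perp$, $\delta\in\Delta'$, are locally finite, and $\zZ$ is a covering over $\Omega'$. In particular $\Omega'\subset\Omega$.
\end{step}
\pf For $Z$ in a compact subset of $\pP^+(X/S)$, there are $C,\varepsilon>0$ with $\varepsilon\|v\|^2\le C|Z(v)|^2-v^2$ for all $v\in N$. So there is $C'$ such that $\|v\|\le C'|Z(v)|$ for all $v\in\Lambda$ with $v^2\ge-2$, apart from finitely many classes of negative square. By part (i) the hyperplanes are locally finite, and $\Omega'$ is connected. Moreover, over a small ball in $\Omega'$ the support property holds with one constant on all sheets. By Proposition~\ref{def}, a smaller ball is evenly covered. \epf

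\begin{step}
The autoequivalences of $D(X)$ over $S$ which preserve $\So$ and act trivially on $\Lambda$ act transitively on the fibers of $\zZ$. Hence $\So\to\Omega$ is a regular covering.
\end{step}
\pf Take $\sigma\in V_X$ with central charge $Z_{\psi,\theta}$ and $\ker\theta\cap\Lambda=\ZZ p$. Let $\omega_1$ be the ample class of $\theta$. Let $\sigma'\in\So$ have the same central charge. It has no strictly semistable objects of class $p$, so Section 5 gives $(W,\Phi)$ with $\Phi^{-1}\sigma'\in V_W$. Let $\omega_2$ be the corresponding ample class on $W$. On $Y$, the functor $\Phi$ is $\Phi_Y$ up to tensoring with a line bundle. So the Weyl group element defined by $\Phi_Y$ takes $\omega_2|_Y$ to $\omega_1|_Y$. Both classes are ample, so this element is trivial.

The birational map $W\dashrightarrow X$ is an isomorphism in codimension one, because both schemes are regular with trivial canonical bundle. The strict transform of $\omega_2$ agrees with $\omega_1$ on $Y$, hence in $N^1(X/S)$. So it is ample, and the birational map is an isomorphism.

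Thus $\Phi$ is an autoequivalence of $D(X)$. On the cohomology of $Y$ it fixes $(0,0,1)$ and acts trivially on $(0,0,1)^\perp/(0,0,1)$. It therefore acts by multiplication by $\exp(c_1(\Phi\oO_X))$. After composing with a line bundle, it acts trivially on $N$. Then $\Phi^{-1}\sigma'$ and $\sigma$ are points of $V_X$ with the same central charge, and $\sigma'=\Phi\sigma$ by Lemma~\ref{heart}.

So the group is transitive on one fiber over $\Omega'$, and hence on all of them. Given two points over any $Z\in\Omega$, take neighborhoods which map homeomorphically onto the same ball. The ball meets $\Omega'$, so an element of the group takes one neighborhood to the other. This proves transitivity on all fibers. The preimage of such a ball is then a disjoint union of translates of one neighborhood. \epf

\begin{step}
We have $\Omega=\Omega'$. Moreover, let $\sigma\in\So$ be such that linearly independent classes in $\Lambda$ have $\RR$-linearly independent central charges. Then each $\delta\in\Delta'$ is proportional to the class of a $\sigma$-stable object.
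\end{step}
\pf Fix $\delta\in\Delta'$, and call $b\in N$ \textit{general} if $b^\perp\cap\Lambda_{\QQ}=\QQ\delta$. For general $b$ with $b^2>0$, the set $K_b=\{Z\in\pP^+(X/S)\mid\Imm Z=b\}$ is convex. It meets $\delta^\perp$ and no other hyperplane of the arrangement. Take $\sigma$ over $K_b\setminus\delta^\perp$, and $Z_1\in K_b\cap\delta^\perp$. We claim:
\begin{equation}\label{crit}
Z_1\notin\Omega\iff\mbox{some $\sigma$-stable object has class in }\QQ\delta.
\end{equation}
The half-open segment from $\zZ(\sigma)$ to $Z_1$ lifts by Step 1. By Step 2, the lift extends to $Z_1$ exactly when $Z_1\in\Omega$. By Lemma~\ref{const}, the stable objects with class in $\QQ\delta$ are the same along the lift. If there is one, the lift cannot extend, since $Z_1(\delta)=0$. If there is none, the estimate of Step 1 gives a uniform support constant along the lift, and it extends by Proposition~\ref{def}. This proves (\ref{crit}).

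Consider $Z=a+ib$ in the connected manifold $\pP^+(X/S)\cap\delta^\perp$. If $b$ is general, (\ref{crit}) shows that the condition $Z\in\Omega$ does not depend on $a$. Since $\Omega$ is invariant under multiplication by $i$, it does not depend on $b$ if $a$ is general. So in any product neighborhood, the condition is constant on the dense set where both $a$ and $b$ are general. By connectedness it is constant on that whole set.

Some object of class $\delta$ is stable on a non-empty open subset of $\So$. After rotating and perturbing, it is stable at a point with $\Imm Z$ general. By (\ref{crit}), the dense set above lies outside $\Omega$. As $\Omega$ is open, $\Omega\cap\delta^\perp=\emptyset$. For the last assertion, rotate $\sigma$ so that $Z(\delta)$ is real, and apply (\ref{crit}) again. \epf

\begin{step}
The sets $\Delta$ and $\Delta'$ define the same hyperplanes.
\end{step}
\pf Put $\psi=\beta\cdot\ch_2$ and $\theta=\omega\cdot\ch_2+\gamma r$, and let $\sigma_s=(Z_{\psi+sr,\theta},\aA_\theta)$. For very general $\gamma$ and large very general $s$, it satisfies the hypothesis of Step 3. Given $v\in\Lambda$ with $v^2<0$, we can choose the sign of $v$ and the number $\gamma$ so that $r(v)\ge0$ and $\theta(v)>0$. Each line contains only finitely many elements of $\Delta'$. So it suffices to show that, for $s\gg0$, the $\sigma_s$-stable objects of class $v$ in $\aA_\theta$ are the $(\beta,\omega)$-stable sheaves. This is the analogue of~\cite[Proposition 14.2]{Br2}.

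Put $d=r-\theta\cdot r(v)/\theta(v)$. We first check that, for $s\gg0$, no $\sigma_s$-semistable $A\in\aA_\theta$ with $0<\theta(A)\le\theta(v)$ and $d(A)>0$ has phase at least that of $v$. For such $A$ we have $r(A)\ge1$. The phase inequality and Lemma~\ref{large} give
$$s\,d(A)-C\le(\chi-\psi)(A)\le Cr(A)-\varepsilon|A|^2/r(A),$$
with constants independent of $A$ and $s$. If $r(A)>2r(v)$, then $d(A)\ge r(A)/2$, so $s$ is bounded. Otherwise $|A|$ is bounded, so $d(A)$ takes finitely many values, and again $s$ is bounded. Take $s$ beyond these bounds.

Let $E$ be $\sigma_s$-stable of class $v$. If it became strictly semistable at a larger $s$, its stable factors would have $d\le0$, hence $d=0$. They would then have the same phase as $E$ for all $s$, which is impossible. So $E$ stays stable, and it is a sheaf as in case (a) of the proof of Lemma~\ref{large}; that case does not use the rationality of $\theta$. Its subsheaves with $d=0$ are subobjects in $\aA_\theta$, and comparing their phases gives $(\beta,\omega)$-stability.

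Conversely, let $E$ be $(\beta,\omega)$-stable, and let $A\subsetneq E$ be a $\sigma_s$-semistable subobject. Then $A$ is a sheaf with $\theta(A)>0$, and it is an extension of a subsheaf of $E$ by an object of $\fF_\theta$. So $d(A)\ge0$, with equality only if $A$ is a subsheaf. In either case its phase is smaller than that of $E$. \epf

This completes the proof of Theorem~\ref{irr}.

\section{Stability conditions for reducible fibers}

In this section $X_0$ is reducible, and we prove Theorem~\ref{red}. By Zariski's lemma, the form $D\mapsto H\cdot D^2$ on divisors supported on $X_0$ is negative semidefinite with kernel $\QQ X_0$. Fix a component $D$ of $X_0$, and define $\lambda\in\lL$ by
$$\lambda(v)=H\cdot D\cdot\ch_1(v).$$
Then $\lambda(\oO_D)<0$, and $\lambda$ vanishes on the classes of objects on $Y$. So $\pP^+(X/S)$ is invariant under translation by $\RR\lambda$. Both parts of the theorem come from lines in this direction which cannot be lifted.

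\subsection*{The complement of hyperplanes}
\noindent\textit{Proof of Theorem~\ref{red} (i)}. Suppose there is such a covering. Let $\theta=H\cdot\ch_2+\sum\gamma_jr_j$, where $1$ and the $\gamma_j$ are linearly independent over $\QQ$, and take $Z=Z_{\psi,\theta}\in\zZ(V_X)$. If $\delta\in\Lambda$ and $\theta(\delta)=0$, then $\lambda(\delta)=0$. So the line $Z+\RR\lambda$ avoids the hyperplanes, and it lifts. The lift lies in $V_X$ by Lemma~\ref{const}.

Let $\nu\colon\widetilde D\to D$ be the normalization, and let $g\colon\widetilde D\to\mathbb P^2$ be a finite map with $g^*\oO(1)=\nu^*H$. By~\cite{DLP} there are slope semistable bundles $V_n$ on $\mathbb P^2$, with bounded normalized discriminant, whose slopes converge to any prescribed real number. The pull-backs $g^*V_n$ are slope semistable~\cite[Lemma 3.2.2]{HL}. So is $G_n=\nu_*g^*V_n$, because a subsheaf generates an $\oO_{\widetilde D}$-submodule with the same $r$ and at least the same $\theta$. We can therefore arrange that $[G_n]/r(G_n)$ converges to a vector $u$ with $\theta(u)=0$.

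Since $\lambda(u)=H\cdot D^2\ne0$, some $Z'$ on our line vanishes on $u$. The charges $Z'-Z'(G_n)r/r(G_n)$ converge to $Z'$, so they lie in $\zZ(V_X)$ for $n\gg0$. But such a charge vanishes on $G_n[1]$, which belongs to its heart by Lemma~\ref{heart}. This is a contradiction. \epf

\subsection*{A relative spherical twist}
From now on $Y$ is a $K3$ surface.

\begin{lem}\label{twist}
There is an autoequivalence $T$ of $D(X)$ over $S$ which preserves $\So$ and acts on $\Lambda$ by $v\mapsto v-\chi(v)[\oO_{X_0}]$.
\end{lem}
\pf Write $X_0=mB$ with $m$ maximal, and put $\theta=H\cdot\ch_2$. For $0<B'<B$ we have $\theta(\oO_{B'})=-H\cdot B'^2/2>0$. So $\theta(\oO_B)=0$, and every proper quotient of $\oO_B$ which is not of finite length has $\theta>0$. In particular $h^0(\oO_B)=1$.

Let $S'=\Spec\CC[[t^{1/m}]]$, and let $f'\colon X'\to S'$ be the normalized base change. Then $X'\to X$ is an \'etale $\mu_m$-cover, and $f'$ is a $K3$ fibration whose closed fiber $B''$ is not multiple. The direct image of $\oO_{B''}$ is the sum of the sheaves $L_j=\oO_B(jB)$, $0\le j<m$. As above $h^0(\oO_{B''})=1$, so the $L_j$ are pairwise non-isomorphic. Also $h^2(\oO_{B''})=1$ by duality, and then $h^1(\oO_{B''})=0$ since $\chi(\oO_{B''})=2$. Thus $f'_*\oO_{X'}=\oO\oplus\oO[-2]$.

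Together with relative Serre duality, this says that $f'^*$ is a spherical functor between the $\mu_m$-equivariant derived categories, whose cotwist is a shifted character. The target is $D(X)$. So $T=\Cone(f'^*f'_*\to{\rm id})$ is an autoequivalence of $D(X)$, by~\cite[Theorem 5.1]{AL}; see also~\cite{Ho}. As $\oO_X(B)$ is torsion, each $L_j$ has class $[\oO_{X_0}]/m$. This gives the action on $\Lambda$.

Take $\sigma=(Z_{\psi,\theta},\pP)\in V_X$. By the first paragraph $L_j[1]\in\pP(1)$. We claim that it is stable. It has no subobject $\oO_x$, since $L_j$ has depth two. By Lemma~\ref{heart}, any other stable subobject is $G[1]$, for a Cohen-Macaulay subsheaf $G\subset L_j$ with $\theta(G)=0$. The quotient $L_j/G$ has finite length, so $G=L_j$.

The object $T(\oO_x)$ is the cone of a map $\bigoplus L_j\to\oO_x$ which is non-zero on each summand. So there is an exact sequence in $\pP(1)$,
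$$0\longrightarrow\oO_x\longrightarrow T(\oO_x)\longrightarrow\bigoplus_jL_j[1]\longrightarrow0,$$
and every non-zero subobject of $T(\oO_x)$ in $\pP(1)$ contains $\oO_x$. Perturb $\sigma$ in $U_X$ so that $\oO_x$ has smaller phase than $L_j[1]$. By Proposition~\ref{wall}, all $T(\oO_x)$ become stable of the same phase. Hence $U_X$ meets $T(U_X)$, and $T$ preserves $\So$ by Corollary~\ref{conn}. \epf

\noindent\textit{Proof of Theorem~\ref{red} (ii)}. Let $T_L$ be the conjugate of $T$ by a line bundle $L$. It preserves $\So$, and acts by $v\mapsto v-\chi(v\otimes L^{-1})[L|_{X_0}]$. The restrictions of $\oO(nH)$ and $\oO(nH+D)$ to $X_0$ have the same class $w_n$, since these bundles agree on $Y$. Using $\chi(\oO_{X_0})=2$ and (\ref{RR}), we find that $\Psi_n=T_{\oO(nH)}\circ T_{\oO(nH+D)}$ acts by $v\mapsto v+\ell_n(v)w_n$, where
$$\ell_n(v)=\chi(v(-nH-D))-\chi(v(-nH))=n\lambda(v)-D\cdot\ch_2(v)+\tfrac12D^2\cdot\ch_1(v).$$
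We have $\ell_n(w_k)=0$ for all $n,k$, so the nilpotent parts add under composition. The class $w_n$ is quadratic in $n$, with leading term $\frac12(H^2\cdot X_0)n^2p$. Taking the third finite difference, $\Psi_3\Psi_2^{-3}\Psi_1^3\Psi_0^{-1}$ acts by
$$v\longmapsto v+c\lambda(v)p,\qquad c=3H^2\cdot X_0>0.$$
Hence the set of charges in $\zZ(\So)$ with $Z(p)=-1$ is invariant under translation by $c\lambda$.

Choose $\theta\in\Theta$ with $\theta(\oO_D)=0$. By Lemma~\ref{large} there is $Z=Z_{\psi,\theta}$ such that the segment $Z+[0,c]\lambda$ lies in $\zZ(V_X)$. So the whole line $Z+\RR\lambda$ lies in $\zZ(\So)$. If $\zZ$ were a covering of its image, this line would have a lift through $V_X$. We have $\oO_D\in\fF_\theta$, so $\oO_D[1]$ would be semistable of phase one all along the lift, by Lemma~\ref{const}. But its central charge vanishes at one point of the line, since $\lambda(\oO_D)\ne0$. This is a contradiction. \epf

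\end{document}
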